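\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A Sharp Threshold for Quasi-Concave Secrecy Throughput in Networks with Full-Duplex Jamming Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a two-tier decentralized wireless network in which full-duplex (FD) receivers jam randomly located multi-antenna eavesdroppers, and ask when the network-wide secrecy throughput is quasi-concave in the density of the FD tier. Quasi-concavity is known for one jamming stream in the joint limit of high reliability, short links and many eavesdropper antennas. We show that it does not hold in general: there are counterexamples for every path-loss exponent and every antenna configuration. We then find the sharp condition that restores it. The condition involves the margin $m>1$ by which the known feasibility inequality is satisfied. Under the usual closed-form connection probability, the throughput is quasi-concave for all jamming powers and all densities of the underlying tier if and only if $m$ is at least a finite threshold $m^*$. This holds for any number of streams and antennas, any outage targets and any link distance, and above the threshold the optimal density is found by bisection. For path-loss exponents of at least three, we give a one-dimensional formula for $m^*$ and prove that the same threshold governs the exact connection probability under strong jamming.
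\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{hysical-layer} security protects a message by exploiting the advantage of the legitimate channel over the wiretap channel \cite{Wyner}. Jamming can create such an advantage \cite{Goel}, and a full-duplex (FD) receiver can supply the jamming itself when its transmitter is too simple to do so \cite{GZheng}. In a decentralized wireless network, each additional FD link carries data and disturbs the eavesdroppers, but it also interferes with all other links. The density of these links is therefore a basic design variable.

Stochastic geometry makes this tradeoff tractable. The authors in \cite{Zhou} introduce the secrecy transmission capacity of a Poisson network and give a density-independent condition for it to be positive. The authors in \cite{Zhang} treat multi-antenna transmitters with artificial noise. In this line of work, design problems are often solved by proving that an approximate objective is quasi-concave and then applying bisection. This has been done for the fraction of FD receivers \cite{Hybrid} and for the jamming probability of idle sensors \cite{WSN}.

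The closest work is that of Zheng, Wang, Yang and Lee \cite{ZWYL}, whose model we adopt. Their main design result \cite[Theorem 4]{ZWYL} states that the secrecy throughput is quasi-concave in the FD tier density whenever a feasibility inequality holds. It uses a closed-form connection probability and four further restrictions: one jamming stream, a connection probability close to one, a vanishing link distance in the secrecy outage probability, and a large number of eavesdropper antennas. For several streams, \cite{ZWYL} resorts to exhaustive search. The natural question is whether the theorem survives without these restrictions. To our knowledge it has not been answered.

\subsection{Our Work and Contributions}
We answer this question in the negative and identify the hypothesis that the theorem needs. Let $m$ be the ratio of the two sides of the feasibility inequality, so that \cite{ZWYL} asks for $m>1$. Our contributions are as follows.
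\begin{itemize}
\item We remove all four restrictions and prove that there is a sharp finite threshold $m^*$. For $m\ge m^*$ the throughput is always quasi-concave, and for every $1<m<m^*$ it can fail to be (Theorem \ref{thm:main}). Above the threshold, bisection replaces exhaustive search.
\item We determine the size of the threshold for short links (Corollary \ref{cor:size}). It always exceeds one. With $N_j$ streams and $N_e$ eavesdropper antennas, it equals $1+c_\alpha N_j/N_e+o(1/N_e)$ for an explicit constant $c_\alpha$. For one stream, failure is possible exactly when $1<m<m^*$.
\item We remove the closed-form connection probability as well. The counterexamples persist in the exact model, and for path-loss exponents of at least three $m^*$ remains the sharp threshold under strong jamming (Theorem \ref{thm:exact}). The requirement of strong jamming cannot be dropped (Proposition \ref{prop:weak}).
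\end{itemize}

\subsection{Organization and Notations}
Section II recalls the model. Section III treats the closed-form connection probability, and Section IV the exact one. Section V concludes, and the proofs are collected in the Appendix.

\emph{Notations}: $[x]^+=\max(x,0)$, $[t^k]f$ is the coefficient of $t^k$ in $f$, and $\mathrm B(\cdot,\cdot)$ is the beta function. A dot denotes the derivative with respect to $\ln w$, so that $\dot H=w\,\dd H/\dd w$. For a path-loss exponent $\alpha>2$ we put
\[
\delta=\frac2\alpha,\qquad \nu=\frac\alpha2,\qquad C_k=\frac{\pi\Gamma(k+\delta)\Gamma(1-\delta)}{\Gamma(k)}.
\]

\section{System Model}

The network has a half-duplex (HD) tier and an FD tier. Their transmitter--receiver pairs form independent Poisson point processes (PPPs) of densities $\lambda_h$ and $\lambda_f$, and their single-antenna transmitters use powers $P_h$ and $P_f$. An FD receiver lies at distance $D_f$ from its transmitter, in a uniformly random direction. It radiates $K=N_j\ge1$ independent jamming streams, each of power $P_t/K$. Channels undergo independent Rayleigh fading, and thermal noise is neglected.

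An FD receiver has $N_f$ antennas, of which $N_t$ are used for jamming, and it nulls its self-interference as in \cite{ZWYL}. Its desired channel gain is then gamma distributed with shape $M\ge1$ and unit scale, where $M=N_f-2$ if $N_t=1$ and $M=N_f-N_t$ otherwise. Each interfering stream has an independent unit-mean exponential gain.

The eavesdroppers form an independent PPP of density $\lambda_e$ and do not collude. Each has $N=N_e$ antennas, removes the information signals of the other links, and applies a minimum mean square error (MMSE) receiver against the jamming.

\subsection{Wiretap Encoding and Performance Metrics}
The codeword rate is $\log_2(1+\beta_t)$ and the redundancy rate is $\log_2(1+\beta_e)$. The connection probability $\mathcal P_t(\beta_t)$ is the probability that the signal-to-interference ratio (SIR) of a typical FD receiver exceeds $\beta_t$. As in \cite{ZWYL}, the secrecy outage probability is\footnote{This definition averages over the jammers separately for each eavesdropper. By Jensen's inequality, it bounds from above the version that retains the correlation between eavesdroppers; see \cite{Zhou,Hybrid}.}
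\begin{equation}\label{eq:psodef}
\mathcal P_{so}(\beta_e)=1-\exp\Big(-\lambda_e\int_{\mathbb R^2}\mathbb P\{\mathsf{SIR}_e(\bm r)\ge\beta_e\}\,\dd\bm r\Big),
\end{equation}
where $\mathsf{SIR}_e(\bm r)$ is the SIR of an eavesdropper at $\bm r$. Given $\sigma,\epsilon\in(0,1)$, the thresholds are fixed by $\mathcal P_t(\beta_t)=\sigma$ and $\mathcal P_{so}(\beta_e)=\epsilon$. The network-wide secrecy throughput is
\[
\mathcal T_s=\lambda_f\sigma\Big[\log_2\frac{1+\beta_t}{1+\beta_e}\Big]^+ .
\]
The throughput of the HD tier decreases with $\lambda_f$, so a guarantee for that tier amounts to a bound $\lambda_f\le\lambda_f^U$. We maximize $\mathcal T_s$ subject to this bound. We will use the abbreviations
\[
\tau=\frac{KP_f}{P_t},\qquad A_\epsilon=\frac1{\lambda_e}\ln\frac1{1-\epsilon},\qquad d=\frac{D_f^2}{A_\epsilon}.
\]

\section{Network Design with the Closed-Form Connection Probability}

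\subsection{Connection Probability}
Fix a vector $\bm r_0$ of length $D_f$, and define
\begin{gather*}
\Lambda=D_f^2\beta^\delta\big[C_1(P_h/P_f)^\delta\lambda_h+(C_1+C_K\tau^{-\delta})\lambda_f\big],\\
f_1=1-\Big(1+\frac{\beta D_f^\alpha}{|\bm r-\bm r_0|^{\alpha}}\Big)^{-1},\qquad
f_2=1-\Big(1+\frac{\beta D_f^\alpha}{\tau|\bm r|^{\alpha}}\Big)^{-K}.
\end{gather*}
The gamma distribution of the desired gain and the generating functional of the PPP give, as in \cite{Hunter} and \cite[Theorem 1]{ZWYL},
\begin{equation}\label{eq:ptexact}
\mathcal P_t(\beta)=\sum_{k=0}^{M-1}\frac{(-\beta)^k}{k!}\frac{\partial^k}{\partial\beta^k}
\exp\Big(-\Lambda+\lambda_f\int_{\mathbb R^2}f_1f_2\,\dd\bm r\Big).
\end{equation}
The integral accounts for the pairing of transmitters and receivers. Omitting it yields the closed form of \cite[Theorems 2 and 5]{ZWYL},
\begin{equation}\label{eq:ptclosed}
\mathcal G(\Lambda)=\sum_{k=0}^{M-1}[t^k]\,e^{-\Lambda(1-t)^\delta}.
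\end{equation}
Throughout this section we use \eqref{eq:ptclosed} as a model for $\mathcal P_t$; we never use it as a bound. It is the probability that a compound Poisson variable, with rate $\Lambda$ and jump generating function $1-(1-t)^\delta$, is less than $M$. Hence $\mathcal G$ decreases from one to zero with a negative derivative. Let $\Lambda_\sigma$ be the root of $\mathcal G(\Lambda)=\sigma$.

\subsection{Secrecy Outage Probability}
Let $b_k(v)=\binom Kk v^k(1+v)^{-K}$, and let $J$ be a random variable with
\[
\mathbb P\{J=k\}=\frac{\pi\delta}{C_K}\binom Kk\mathrm B(k-\delta,K-k+\delta),\qquad 1\le k\le K .
\]
Let $G_n(t)$ be the probability that a sum of Poisson$(t)$ many independent copies of $J$ is less than $n$. Let $u_j$ be the probability that the random walk from $0$ with steps $J$ visits $j$, and put $U_n=\sum_{j<n}u_j$. Both $G_n$ and $U_n$ vanish for $n\le0$. Finally, put
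\begin{equation}\label{eq:A}
A(w,z)=\int_{\mathbb R^2}\sum_{k=0}^{K}b_k\big(w\phi(\bm r)\big)\,G_{N-k}(z|\bm r|^2)\,\dd\bm r,
\qquad \phi(\bm r)=\frac{|\bm r|^\alpha}{|\bm r-\bm r_0|^\alpha}.
\end{equation}
The short-link approximation of \cite[Corollary 3 and Theorem 6]{ZWYL} replaces $\phi$ by one. We refer to it as the case $d=0$, and treat it together with the exact case $d>0$.

The next lemma recasts the integer-partition formulas of \cite{Louie,ZWYL} in a form suited to optimization. It uses the normalized variables
\[
w=\frac{\beta_e}{\tau},\qquad \ell=\frac{C_KA_\epsilon}{\pi U_N}\lambda_f .
\]

\begin{lemma}\label{lem:H}
We have $\mathcal P_{so}=1-\exp\big(-\lambda_eA(w,C_K\lambda_fw^\delta)\big)$. The constraint $\mathcal P_{so}=\epsilon$ is equivalent to
\begin{equation}\label{eq:ell}
\ell=w^{-\delta}H(w),
\end{equation}
where $H>0$ is smooth and decreasing, satisfies $H(0+)=1$, and depends only on $(\alpha,K,N,d)$. For $d=0$,
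\begin{equation}\label{eq:H0}
H(w)=\frac1{U_N}\sum_{k=0}^Kb_k(w)U_{N-k},
\end{equation}
and this is the pointwise limit of $H$ as $d\to0$. The functions
\begin{equation}\label{eq:etakappa}
\eta=\frac{H}{\delta H-\dot H}\in(0,\nu],\qquad \kappa=\eta^3\,\frac{\delta\dot H-\ddot H}{H}
\end{equation}
are such that $1/\eta$ and $|\kappa|$ are bounded, uniformly in $w$ and in $d$ from any bounded set.
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix \ref{app:H}.
\end{IEEEproof}

\subsection{Network-wide Secrecy Throughput}
By \eqref{eq:ell}, $w$ is a decreasing function of $\ell\in(0,\infty)$. Solving $\Lambda=\Lambda_\sigma$ shows that $\mathcal T_s$ is a positive multiple of $[F(\ell)]^+$, where
\begin{equation}\label{eq:F}
F(\ell)=\ell\ln\frac{1+\beta_t}{1+\beta_e},\qquad \beta_t=\tau\Big(a+\frac\ell m\Big)^{-\nu},\qquad \beta_e=\tau w,
\end{equation}
and
\begin{equation}\label{eq:m}
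a=\frac{C_1D_f^2(\tau P_h/P_f)^\delta\lambda_h}{\Lambda_\sigma},\qquad
m=\frac{\Lambda_\sigma A_\epsilon}{\pi U_ND_f^2\,(1+C_1\tau^\delta/C_K)} .
\end{equation}
We call $m$ the \emph{margin}. For $K=1$, and with $\Lambda_\sigma$ expanded to first order in $1-\sigma$, the inequality $m>1$ is the feasibility condition of \cite{ZWYL}. As $P_t$, $\lambda_h$ and $\sigma$ vary, $H$ is unchanged and $(\tau,a,m)$ takes every value with $\tau,m>0$ and $a\ge0$.

To state the threshold, define for each $w$ and for $\gamma\ge1$
\[
S_0(\gamma)=\frac{\gamma^{1+\delta}}{\gamma+\eta-1},\qquad
Q_0(\gamma)=(\gamma-1)\Big[1-\delta+\frac{(1+\delta)(\eta-1)^2}{\gamma}\Big].
\]
The function $Q_0$ increases from $0$ to $\infty$. Let $\gamma_w\ge1$ be the root of $Q_0(\gamma)=[\kappa]^+$, which is a quadratic equation. Put
\begin{equation}\label{eq:mbar}
m_0=\sup_{w>0}\frac{\nu H}{\eta}=\sup_{w>0}\,(H-\nu\dot H),\qquad
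\bar m=\sup_{w>0}\ \nu H\max\{S_0(1),S_0(\gamma_w)\}.
\end{equation}
Clearly $1\le m_0\le\bar m$.

\begin{theorem}\label{thm:main}
Let $\alpha>2$, $K,N\ge1$ and $d\ge0$. There is a finite number $m^*\ge\bar m$, depending only on $(\alpha,K,N,d)$, with the following properties for every $m>1$.
\begin{enumerate}
\item If $m\ge m^*$, then $\mathcal T_s$ is quasi-concave in $\lambda_f$ for all $\tau>0$ and $a\ge0$.
\item If $m<m^*$, then $\mathcal T_s$ is not quasi-concave in $\lambda_f$ for some $\tau>0$ and $a>0$.
\item If $m>m^*$, then $\mathcal T_s$ is positive exactly on a half-line $(\lambda_f^L,\infty)$ with $\lambda_f^L\ge0$. On it, the expression
\begin{equation}\label{eq:sign}
\ln\frac{1+\beta_t}{1+\beta_e}-\frac{\nu\ell}{ma+\ell}\,\frac{\beta_t}{1+\beta_t}+\frac{\eta\beta_e}{1+\beta_e}
\end{equation}
is positive below a single density $\lambda^\star$ and negative above it. The optimal density is $\min(\lambda^\star,\lambda_f^U)$, provided that $\lambda_f^U>\lambda_f^L$.
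\end{enumerate}
Moreover, $m^*=\bar m$ if $\alpha\ge3$. The same equality holds for any $\alpha>2$ if $\eta\ge1$ at every $w$ with $\kappa>0$.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix \ref{app:main}.
\end{IEEEproof}

Both $\lambda_f^L$ and $\lambda^\star$ can thus be found by bisection. For $d=0$, every term of \eqref{eq:sign} is explicit in $w$, so $\mathcal P_{so}$ never has to be inverted. The large-antenna approximation of \cite{ZWYL} amounts to $H\equiv1$. Then $\eta=\nu$, $\kappa=0$ and $m^*=1$, and the proof recovers \cite[Theorem 4]{ZWYL}. The next result shows how far the true threshold lies from one.

\begin{corollary}\label{cor:size}
Let $\alpha>2$ and $d=0$.
\begin{enumerate}
\item For all $K$ and $N$ we have $m^*\ge m_0>1$. This remains true for all sufficiently small $d>0$.
\item For $K=1$ we have $m^*=\bar m$ and
\begin{equation}\label{eq:K1}
1+\frac{(\nu-1)^2}{4\nu N}\ \le\ m^*\ \le\ 1+\frac{(\nu-1)^2}{4\nu N}+\frac{\nu^2(\nu-1)}{8N}.
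\end{equation}
In this case $\mathcal T_s$ is also quasi-concave whenever $m\le1$.
\item For fixed $K$ and $N\to\infty$, we have $m^*=1+c_\alpha K/N+o(1/N)$, where
\[
c_\alpha=\max_{0\le p\le(1-\delta)/2}\Big\{\frac{2p(1-p)(1-\delta-p)}{\delta(1-\delta)}-p\Big\}.
\]
In particular, $c_4=(\sqrt2-1)/2$.
\item The threshold $m^*$ is unbounded as $K$ and $N$ vary.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
The proof is in Appendix \ref{app:size}.
\end{IEEEproof}

For one stream the exceptional window is narrow: with $\alpha=3.5$ and $N=8$, \eqref{eq:K1} gives $1.010\le m^*\le1.046$. With many streams, no fixed margin is sufficient.

The failure inside the window is easy to exhibit. Take $\alpha=4$, $K=N=1$, $d=0$, $m=1.05$ and $a=1/2$. Then $H=1/(1+w)$, and $F>0$ if and only if $w^{-1/2}(1-H/m)>1/2$. At $w=1$, $1/16$ and $10^{-4}$, the left side is approximately $0.524$, $0.415$ and $4.77$. So the throughput is positive at a low and at a high density, and zero at a density between them. The reason is that a sparse network needs a large $\beta_e$, and at large $\beta_e$ the receiver's own jamming becomes effective. The approximation $H\equiv1$ discards this effect.

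\section{Network Design with the Exact Connection Probability}

We now determine $\beta_t$ from \eqref{eq:ptexact} and keep $d>0$, so that neither probability is approximated. We call the resulting $\mathcal T_s$ the exact throughput. Fix all parameters except $P_t$, $\lambda_h$ and $\lambda_f$, and let
\[
m_\infty=\lim_{P_t\to\infty}m=\frac{\Lambda_\sigma}{\pi U_Nd}.
\]

\begin{theorem}\label{thm:exact}
\begin{enumerate}
\item Let $\alpha>2$ and $1<m_\infty<\bar m$. For every sufficiently large $P_t$, there is a $\lambda_h>0$ for which the exact throughput is not quasi-concave in $\lambda_f$.
\item Let $\alpha\ge3$ and $m_\infty>\bar m=m^*$. There is a $P_0$ such that, for all $P_t\ge P_0$ and all $\lambda_h\ge0$, the exact throughput is quasi-concave in $\lambda_f$. It is positive on a half-line and has exactly one stationary point there.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
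The proof is in Appendix \ref{app:exact}.
\end{IEEEproof}

By Corollary \ref{cor:size}, $\bar m\ge m_0>1$ for small $d$, and $\sigma$ can then be chosen so that $1<m_\infty<\bar m$. The exact model therefore has counterexamples for every $\alpha>2$ and every antenna configuration. At moderate jamming power, the pairing of transmitters and receivers can create a second peak by itself.

\begin{proposition}\label{prop:weak}
There are parameters with $\alpha\ge3$, $P_t=P_f$ and $m>m^*$ for which the exact throughput is not quasi-concave. Hence the condition $P_t\ge P_0$ in Theorem \ref{thm:exact} cannot be removed.
\end{proposition}
\begin{IEEEproof}
The proof is in Appendix \ref{app:weak}.
\end{IEEEproof}

\section{Conclusions}
The secrecy throughput of a network with FD jamming receivers need not be quasi-concave in the FD tier density. Under the closed-form connection probability, a sharp threshold on the feasibility margin decides whether quasi-concavity is guaranteed, for any number of streams and antennas. For $\alpha\ge3$ the threshold has the explicit form \eqref{eq:mbar}, and it carries over to the exact model under strong jamming.

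Several questions remain open. For $2<\alpha<3$ we have proved the formula $m^*=\bar m$ only under the side condition of Theorem \ref{thm:main}. We have not made $P_0$ explicit, and we have not bounded the number of local maxima below the threshold. The range $m\le1$ is settled only for one stream and short links.

\appendix

\subsection{Proof of Lemma \ref{lem:H}}\label{app:H}

We use the following result of \cite[(11)]{Gao}. Suppose that a noiseless $N$-antenna MMSE receiver observes independent Rayleigh faded streams, the desired one of mean power $p_0$ and the others of mean powers $p_i$. Then, with $v_i=\beta p_i/p_0$,
\[
\mathbb P\{\mathsf{SIR}\ge\beta\}=\sum_{n<N}[t^n]\prod_i\frac{1+v_it}{1+v_i}.
\]
This is the probability of fewer than $N$ successes in independent trials with odds $v_i$. It extends to infinitely many streams by monotone convergence.

Place the typical transmitter at the origin, its receiver at $\bm r_0$, and an eavesdropper at $\bm r$. The typical receiver produces $k$ successes with probability $b_k(w\phi(\bm r))$. The number of other jammers that produce exactly $k\ge1$ successes is Poisson with mean
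\[
\lambda_f\int_0^\infty b_k\big(w|\bm r|^\alpha\rho^{-\alpha}\big)\,2\pi\rho\,\dd\rho=z|\bm r|^2\,\mathbb P\{J=k\},\qquad z=C_K\lambda_fw^\delta .
\]
These numbers are independent, so the integral in \eqref{eq:psodef} is $A(w,z)$.

The function $A$ is smooth and decreases in $w$. It decreases from $\infty$ to $0$ in $z$, because $G_n(t)$ is $e^{-t}$ times a polynomial and has a negative derivative for $t>0$ and $n\ge1$. Hence $A=A_\epsilon$ defines a smooth decreasing function $z(w)$. The integral $\int_0^\infty G_n(t)\,\dd t$ is the expected time that the compound Poisson process spends below $n$, which is $U_n$. Thus $z(0+)=z_0=\pi U_N/A_\epsilon$, and $H=z/z_0$ satisfies \eqref{eq:ell}. Taking $\phi\equiv1$ gives \eqref{eq:H0}. Rescale lengths so that $A_\epsilon=1$ and $D_f^2=d$. This shows that $H$ depends only on $(\alpha,K,N,d)$, and the limit $d\to0$ follows by dominated convergence.

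It remains to bound the derivatives. Let $A_{ij}=(w\partial_w)^i(z\partial_z)^jA$ for $i+j\le2$, and let $\Pi(w)=\sum_{k<N}b_k(w)$. The first two derivatives of $b_k(v)$ in $\ln v$ are $O(b_k(v))$. On $|\bm r|\ge2D_f$, $\phi$ is bounded above and away from zero, so $b_k(w\phi)$ is comparable to $b_k(w)$. Since $z\le z_0$, this region contributes $O(\Pi/z)$ to each $A_{ij}$, and at least a constant multiple of $\Pi/z$ to $-A_{01}$. The disc $|\bm r|<2D_f$ contributes $O(1)$ to each $A_{ij}$, and a nonnegative amount to $-A_{01}$.

On the curve $A=1$, the ratio $\Pi/z$ is bounded away from zero. This is immediate if $N>K$, because then $\Pi=1$, and also if $w$ is bounded. If $N\le K$ and $w\to\infty$, the contribution of the disc to $A$ tends to zero, so the outer region eventually contributes at least $1/2$. Consequently $A_{ij}=O(|A_{01}|)$, with constants uniform for bounded $d$. Implicit differentiation now bounds $\dot H/H$ and $\ddot H/H$, and therefore $1/\eta$ and $|\kappa|$.

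\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

From now on a prime denotes the derivative with respect to $\ln\ell$. From \eqref{eq:ell} and \eqref{eq:etakappa},
\begin{equation}\label{eq:basic}
(\ln\beta_e)'=-\eta,\qquad \eta'=\eta(1-\delta\eta)+\kappa,\qquad \frac{\dd}{\dd\ln w}\frac{\nu H}{\eta}=\frac{\nu H\kappa}{\eta^3}.
\end{equation}
In particular, $\nu H/\eta<m_0$ wherever $\kappa>0$. Put
\[
y=-(\ln\beta_t)'=\frac{\nu\ell}{ma+\ell}\in(0,\nu],\qquad\text{so that}\qquad y'=y(1-\delta y).
\]
Also put
\[
s_t=\frac{\beta_t}{1+\beta_t},\quad s_e=\frac{\beta_e}{1+\beta_e},\quad g=\frac{s_t}{s_e},\quad R=\ln\frac{1+\beta_t}{1+\beta_e},\quad \gamma=\frac{\beta_t}{\beta_e}=ge^R .
\]
By \eqref{eq:ell} and \eqref{eq:F},
\begin{equation}\label{eq:S}
m=\nu HS,\qquad\text{where } S=\gamma^\delta/y .
\end{equation}
Since $F=\ell R$ and $R'=s_e\eta-s_ty$, the expression \eqref{eq:sign} is $F'/\ell$. A stationary point is characterized by
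\begin{equation}\label{eq:stat}
s_ty=R+s_e\eta .
\end{equation}
At such a point $F''=\ell(R'+R'')$, and differentiation gives
\begin{equation}\label{eq:Q}
F''=\ell s_e(\kappa-Q),\qquad Q=(1+\delta)(\eta^2-gy^2)+2(gy-\eta)+R(gy+\eta).
\end{equation}

Conversely, take any triple $(w,\beta_e,\gamma)$ with $\beta_e>0$ and $\gamma\ge1$. Set $\beta_t=\gamma\beta_e$ and define $y$ by \eqref{eq:stat}. Call the triple \emph{admissible} if $y\le\nu$. An admissible triple is a stationary point of $F$ for the parameters
\[
\tau=\beta_e/w,\qquad m=\nu HS,\qquad a=(\nu/y-1)\ell/m .
\]
We define
\begin{equation}\label{eq:mstar}
m^*=\sup\big\{\nu HS:\ (w,\beta_e,\gamma)\text{ is admissible and } Q\le[\kappa]^+\big\}.
\end{equation}
At $\gamma=1$ we have $y=\eta$ and $Q=0$, so $m^*\ge m_0$.

\emph{Step 1: monotonicity and finiteness.}
Fix $w$ and $\beta_e$, and write $\partial=\partial/\partial\ln\gamma$. Then $\partial R=s_t$, $\partial s_t=s_t(1-s_t)$ and $\partial g=g(1-s_t)$. By \eqref{eq:stat},
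\[
s_eQ=(1+\delta)(s_e\eta^2-s_ty^2)+2R+(s_ty)^2-(s_e\eta)^2 .
\]
With $n(y)=1-\delta+(1+\delta)(y-1)^2$, it follows that
\[
\partial y=1-(1-s_t)y,\qquad \partial Q=g\big[(1-s_t)n(y)+2s_t(1-\delta y)\big].
\]
Where $\partial y=0$ we have $\partial^2y=s_t(1-s_t)y>0$, so $y$ has no interior maximum. Since $\eta\le\nu$, lowering $\gamma$ within $(1,\infty)$ keeps a triple admissible and makes $y<\nu$. On admissible triples, $Q$ is therefore strictly increasing in $\gamma$, and $Q\ge(1-\delta)(g-1)$.

Next, $R\ge s_t-s_e$ and \eqref{eq:stat} give $y\ge\min(1,\eta)$ and $R\le y\le\nu$. On the set in \eqref{eq:mstar}, we conclude that
\[
S\le \frac{e}{\min(1,\eta)}\Big(1+\frac{[\kappa]^+}{1-\delta}\Big)^\delta .
\]
By Lemma \ref{lem:H}, $m^*$ is finite, and it is bounded for $d$ in a bounded set.

\emph{Step 2: sufficiency.}
Let $m>m^*$. At a zero of $R$ we have $\nu H/y=m>\nu H/\eta$, so $R'=s_e(\eta-y)>0$. Also $\gamma^\delta\to m>1$ as $\ell\to\infty$. Hence $\{F>0\}$ is a half-line. Since $F\le\ell\ln(1+\tau(m/\ell)^\nu)$, $F$ tends to zero at both of its ends.

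By \eqref{eq:S} and \eqref{eq:mstar}, every stationary point on this half-line has $Q>\kappa$, and so it is a strict local maximum. There is thus exactly one, which proves part 3). Part 1) follows, the case $m=m^*$ being a pointwise limit of quasi-concave functions.

\emph{Step 3: necessity.}
First let $1<m<m_0$. We have $F>0$ if and only if $\Theta(\ell)>a$, where
\begin{equation}\label{eq:Theta}
\Theta(\ell)=w^{-\delta}-\frac\ell m=\ell\Big(\frac1H-\frac1m\Big),\qquad \frac{\dd\Theta}{\dd\ell}=\frac{\eta}{\nu H}-\frac1m .
\end{equation}
The function $\Theta$ is positive, decreases somewhere, and tends to infinity. For a suitable $a>0$, $F$ therefore takes the signs $+,-,+$ at three successive points, whatever the value of $\tau$.

Now let $m_0\le m<m^*$. Some triple in \eqref{eq:mstar} has $\nu HS>m$. It has $\gamma>1$, hence $0<Q\le\kappa$, and hence $\nu H/\eta<m$. Lowering $\gamma$, we reach a value $\gamma>1$ with $\nu HS=m$. By Step 1, this triple has $y<\nu$ and $Q<\kappa$. It is a strict local minimum of $F$ with $F>0$ and $a>0$. This proves part 2).

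\emph{Step 4: the inequality $m^*\ge\bar m$.}
As $\tau\to0$, $F/\tau$ converges pointwise to
\[
F_0(\ell)=\ell\big[(a+\ell/m)^{-\nu}-w\big].
\]
We claim that, for $1<m<\bar m$, there is an $a>0$ for which $[F_0]^+$ is not quasi-concave. For $m<m_0$ this follows from \eqref{eq:Theta}. For $m\ge m_0$, there is a $w$ with $\nu HS_0(\gamma_w)>m$. Then $\kappa>0$ and $\nu HS_0(1)<m$, so $\nu HS_0(\gamma_1)=m$ for some $\gamma_1\in(1,\gamma_w)$. Choose $a>0$ such that $y=1+(\eta-1)/\gamma_1\in(0,\nu)$ at this point. Then \eqref{eq:S} gives $\gamma=\gamma_1$, and
\[
F_0=\ell w(\gamma_1-1)>0,\qquad F_0'=0,\qquad F_0''=\ell w\big(\kappa-Q_0(\gamma_1)\big)>0 .
\]
This proves the claim. A strict violation of quasi-concavity at three points persists for small $\tau$, so Step 2 forces $m^*\ge\bar m$.

\emph{Step 5: the inequality $m^*\le\bar m$.}
Put $q=1-1/g$ and
\[
h=\frac1R-\frac1{e^R-1}\quad(h=\tfrac12\text{ if }R=0),\qquad x=1+\frac{\eta-1}{g}=q+\frac\eta g .
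\]
For $R>0$, the identity $e^R=(1-s_e)/(1-s_t)$ gives $1/s_t=1+q/(e^R-1)$. Hence \eqref{eq:stat} becomes
\begin{equation}\label{eq:y}
y=x+R(1-qh).
\end{equation}
The following lemma says that the limit $\tau\to0$ is the worst case. It is proved in Appendix \ref{app:comp}.

\begin{lemma}\label{lem:comp}
Let $0<\eta\le\nu$, $0\le q<1$ and $R\ge0$. Define $y$, $S$ and $Q$ by \eqref{eq:y}, \eqref{eq:S} and \eqref{eq:Q}, with $g=1/(1-q)$ and $\gamma=ge^R$, and suppose that $y\le\nu$. If $\eta\ge1$ or $\nu\ge3/2$, then there is a $\tilde\gamma\ge1$ with
\[
S\le S_0(\tilde\gamma)\qquad\text{and}\qquad Q_0(\tilde\gamma)\le Q .
\]
\end{lemma}

Consider a triple in \eqref{eq:mstar}. If $\kappa\le0$, then $\gamma=1$ by Step 1, and $\nu HS\le m_0$. If $\kappa>0$, either hypothesis of the theorem allows us to apply Lemma \ref{lem:comp}, and $\tilde\gamma\le\gamma_w$. The derivative
\begin{equation}\label{eq:dS0}
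\frac{\dd\ln S_0}{\dd\ln\gamma}=1+\delta-\frac{\gamma}{\gamma+\eta-1}
\end{equation}
is positive if $\eta\ge1$ and increasing if $\eta<1$. Hence the maximum of $S_0$ on $[1,\gamma_w]$ is attained at an endpoint, and $\nu HS\le\bar m$.

\subsection{Proof of Lemma \ref{lem:comp}}\label{app:comp}

If $R=0$, take $\tilde\gamma=g$. Let $R>0$. We need the bounds
\begin{equation}\label{eq:h}
2+R/3\ \le\ 1/h\ \le\ 2+R(1-h).
\end{equation}
The first is equivalent to $(2R-6)(e^R-1)+6R+R^2\ge0$, and the Taylor coefficients of this function are nonnegative. The second is equivalent to $R^2e^R\le(e^R-1)^2$, that is, to $R/2\le\sinh(R/2)$. Note also that $Rh<1$. Put
\[
\xi=qh<\tfrac12,\quad \Delta=y-x=R(1-\xi),\quad \Sigma=x+y,\quad \zeta=1-\tfrac12\delta\Sigma,\quad v=(1+\delta)x .
\]
Since $x<y\le\nu$, we have $2\zeta\ge1-\delta x>0$. By \eqref{eq:h}, $1/h\le2+\Delta$.

We have $S_0(g)=g^\delta/x$ and $Q_0(g)=(1+\delta)(\eta^2-gx^2)+2(gx-\eta)$. Subtracting the latter from \eqref{eq:Q}, and using $\eta/g=x-q$, we obtain
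\begin{equation}\label{eq:E}
E:=\frac{Q-Q_0(g)}{g}=R\big[2(1-\xi)\zeta+\xi\Sigma-q\big]\ \ge\ 2R\big[(1-\xi)\zeta+\xi(x-1)\big].
\end{equation}
The inequality holds because $\xi\Sigma-q=\xi(2x+\Delta-1/h)$. From $\ln(y/x)\ge2\Delta/\Sigma$ we also get
\begin{equation}\label{eq:lnS}
\ln\frac{S}{S_0(g)}=\delta R-\ln\frac yx\ \le\ \frac{2R(\xi-\zeta)}{\Sigma}.
\end{equation}
We look for $\tilde\gamma=g/(1-t)$ with $0\le t<1$. Direct substitution gives
\begin{align}
\frac{Q_0(\tilde\gamma)-Q_0(g)}{g}&=\frac{(1-\delta)t}{1-t}+(1+\delta)(x-1)^2t\ \le\ \frac{t\,n(x)}{1-t},\label{eq:incQ}\\
\ln\frac{S_0(\tilde\gamma)}{S_0(g)}&=-\delta\ln(1-t)-\ln\Big(1-\frac{x-1}{x}\,t\Big)\ \ge\ \frac{t(v-1)}{x}.\label{eq:incS}
\end{align}

\emph{Case 1: $\eta\ge1$, so that $x\ge1$.}
Here $E\ge0$. If $\xi\le\zeta$, then $t=0$ works by \eqref{eq:lnS}. Otherwise take
\[
t=\frac{2Rx(\xi-\zeta)}{\Sigma(v-1)}.
\]
We have $\xi-\zeta\le\xi(1-2\zeta)\le\xi\delta x$ and $v-1=\delta x+(x-1)\ge\delta x^2$. Therefore
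\[
\frac{\xi-\zeta}{v-1}\le\frac\xi x,\qquad t\le\frac{2R\xi}{\Sigma}.
\]
Moreover $\Sigma-2R\xi=2x-R(3\xi-1)>x$, because $R(3\xi-1)<R\xi<1\le x$. Hence $t<1$, and $\omega:=2x/(\Sigma-2R\xi)<2$. By \eqref{eq:lnS} and \eqref{eq:incS}, $S\le S_0(\tilde\gamma)$.

Since $n(x)=(v-1)(x-1)+1-\delta x\le(v-1)(x-1)+2\zeta$, we obtain
\[
\frac{t\,n(x)}{1-t}\le\omega R\,\frac{\xi-\zeta}{v-1}\,n(x)\le R\Big[2\xi(x-1)+2\zeta\,\frac{\omega\xi}{x}\Big].
\]
By \eqref{eq:E} and \eqref{eq:incQ}, it remains to show that $\omega\xi/x\le1-\xi$. The first bound in \eqref{eq:h} gives $1-2\xi\ge R\xi/3$, and so
\[
(1-\xi)(\Sigma-2R\xi)-2\xi\ \ge\ 2(1-2\xi)-R(1-\xi)(3\xi-1)\ \ge\ \frac R3(9\xi^2-10\xi+3)>0 .
\]
This is the required inequality.

\emph{Case 2: $\eta<1$ and $\nu\ge3/2$.}
Now $q<x<1$ and $v<2$. Take $\tilde\gamma=g(1+R/2)$, so that $t/(1-t)=R/2$. By \eqref{eq:incQ}, $Q_0(\tilde\gamma)\le Q$ will follow from $E/R\ge n(x)/2$. Expanding the equality in \eqref{eq:E},
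\begin{align*}
\frac ER-\frac{n(x)}2&=(1-\xi)(1-\delta y)+(x-q)\Big(1-\frac v2\Big)+\xi\Big(v+y-1-\frac{v}{2h}\Big)\\
&\ge\xi\Big[\frac{1-\delta y}{x}+y-1-\frac{v(y-x)}2\Big],
\end{align*}
where we used $1-\xi\ge\frac12\ge\xi/x$ and $1/h\le2+\Delta$. The last bracket is affine in $y\in[x,\nu]$. At $y=x$ it equals $1/x+x-1-\delta>0$. At $y=\nu$ it equals
\[
\nu-1-\tfrac12(1+\delta)\,x(\nu-x).
\]
For $\nu\ge2$ this is nonnegative because $x(\nu-x)\le\nu-1$. For $3/2\le\nu\le2$ it is at least $\nu-1-\nu(\nu+1)/8>0$.

Finally, $\Delta\ge R/2$ and $x<1$ give
\[
\frac{S_0(\tilde\gamma)}{S}=(1+R/2)^{1+\delta}e^{-\delta R}\,\frac{x+\Delta}{x+R/2}\ \ge\ \big[(1+R/2)(1+\Delta)^\nu e^{-R}\big]^\delta .
\]
Here $1+\Delta\ge1+R(1-h)=R/(1-e^{-R})$, and $\nu\ge y>R$. If $R\ge3$, then $1+\Delta>e$ and the bracket exceeds one. If $R\le3$, we use
\[
\ln\frac{R}{1-e^{-R}}=\frac R2-\ln\frac{\sinh(R/2)}{R/2}\ge\frac R2-\frac{R^2}{24},\qquad \ln\Big(1+\frac R2\Big)\ge\frac{2R}{4+R}.
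\]
It then suffices to check that
\[
\frac2{4+R}+\max\Big(R,\frac32\Big)\Big(\frac12-\frac R{24}\Big)\ge1 .
\]
The left side decreases on $[0,3/2]$ and increases on $[3/2,3]$. Its minimum is $4/11+21/32>1$.

\subsection{Proof of Corollary \ref{cor:size}}\label{app:size}

Let $p=w/(1+w)$, and let $B$ be binomial with parameters $K-1$ and $p$. Differentiating \eqref{eq:H0} gives
\begin{equation}\label{eq:Hder}
\begin{aligned}
-\dot H&=\frac{Kp(1-p)}{U_N}\,\mathbb E[u_{N-1-B}],\\
\delta\dot H-\ddot H&=\frac{Kp(1-p)}{U_N}\,\mathbb E\big[u_{N-1-B}\big(B+1-\delta-(K+1)p\big)\big].
\end{aligned}
\end{equation}
Since $\nu H/\eta=\dd\ell/\dd(w^{-\delta})$, the number $m_0$ is the supremum of the difference quotients of $\ell$ with respect to $w^{-\delta}$. It is therefore lower semicontinuous under pointwise convergence of $H$, and unchanged by rescaling $w$.

\emph{Part 1).} As $w\to0$,
\[
H-\nu\dot H=1+(\nu-1)\frac{Ku_{N-1}}{U_N}w+O(w^2).
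\]
We have $u_{N-1}>0$ because $\mathbb P\{J=1\}>0$. Hence $m_0>1$. Semicontinuity extends this to small $d$.

\emph{Part 2).} For $K=1$ we have $u_j=1$ for $j\ge0$, and $H=1-p/N$. Thus
\[
\frac{\nu H}\eta=1+\frac{p(\nu-1-\nu p)}{N},\qquad \delta\dot H-\ddot H=\frac{p(1-p)(1-\delta-2p)}{N},\qquad \frac1\eta=\delta+\frac{p(1-p)}{N-p}.
\]
The first formula gives the lower bound in \eqref{eq:K1}, which equals $m_0$. If $\kappa>0$, then $p<(1-\delta)/2$ and $1/\eta\le\delta+p<1$. Hence $m^*=\bar m$.

The derivative \eqref{eq:dS0} is at most one, so $S_0(\gamma)\le\gamma/\eta$. Also $\gamma_w\le1+[\kappa]^+/(1-\delta)$. Therefore
\[
\bar m\le m_0+\frac{\nu^3}{1-\delta}\sup_w\,[\delta\dot H-\ddot H]^+\le m_0+\frac{\nu^3(1-\delta)}{8N},
\]
which is the upper bound.

Now let $m\le1$. As $p$ increases, $\nu H/\eta-m$ is first positive and changes sign at most once. By \eqref{eq:Theta}, $\Theta$ is quasi-concave, so $\{F>0\}$ is an interval or is empty. Suppose that it contains a stationary point with $F''\ge0$. Then $\kappa\ge Q>0$, so $p<(1-\delta)/2$. Since $\partial R=s_t$ increases with $\gamma$, we have $R\le s_t\ln\gamma$, and \eqref{eq:stat} gives $y-\eta\le\ln\gamma$. By \eqref{eq:S},
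\[
\ln\frac mH=\delta\ln\gamma-\ln(\delta y)\ \ge\ 1-\delta\eta=\frac{p(1-p)}{\delta(N-p)+p(1-p)}\ \ge\ \frac p{N-p}>-\ln H .
\]
The middle inequality uses $(1-\delta-p)(N-p)\ge p(1-p)$. Thus $m>1$, a contradiction. Every stationary point with $F>0$ is therefore a strict local maximum, and $[F]^+$ is quasi-concave.

\emph{Part 3).} The step $J$ is bounded and aperiodic. By the discrete renewal theorem \cite[Ch.~XIII]{Feller}, $u_j$ and $U_N/N$ tend to $1/\mathbb E[J]$. Hence, by \eqref{eq:H0} and \eqref{eq:Hder}, uniformly in $w$,
\[
\frac{\nu H}\eta=1+\frac KNp(\nu-1-\nu p)+o(1/N),\qquad \kappa=\frac KN\nu^3p(1-p)(1-\delta-2p)+o(1/N),
\]
and $\eta\to\nu>1$. So $m^*=\bar m$ for large $N$. At $\eta=\nu$ and $\gamma=1$, the derivatives of $Q_0$ and $\ln S_0$ in $\gamma$ are $\nu(\nu-1)$ and $1$. It follows that
\[
\frac NK(\bar m-1)\ \to\ \max_{0\le p\le1}\Big\{p(\nu-1-\nu p)+\frac{\nu^2}{\nu-1}\,p(1-p)[1-\delta-2p]^+\Big\}.
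\]
The first term peaks at $p=(1-\delta)/2$, beyond which the second vanishes. The maximum is therefore $c_\alpha$. For $\alpha=4$, the function to be maximized is $3p-12p^2+8p^3$, and the maximizer is $p=(2-\sqrt2)/4$.

\emph{Part 4).} As $K\to\infty$, the generating function of $J$ tends to $1-(1-t)^\delta$. Hence $U_n$ tends to $\Gamma(n+\delta)/(\Gamma(n)\Gamma(1+\delta))$, which is asymptotic to $n^\delta/\Gamma(1+\delta)$. Put $w=N\rho/K$, and let first $K\to\infty$ and then $N\to\infty$. The weights in \eqref{eq:H0} become Poisson with mean $N\rho$, and the law of large numbers gives $H\to([1-\rho]^+)^\delta$. For this limit, $H-\nu\dot H=(1-\rho)^{\delta-1}$ is unbounded on $(0,1)$. Semicontinuity shows that $m_0$, and hence $m^*$, is unbounded.

\subsection{Proof of Theorem \ref{thm:exact}}\label{app:exact}

We first compare the two values of $\beta_t$. Every derivative of $f_1f_2$ in $\ln\beta$ is $O(f_1)$, and $\int f_1\,\dd\bm r=C_1D_f^2\beta^\delta$. Since $\Lambda\ge C_KD_f^2\tau^{-\delta}\beta^\delta\lambda_f$, the term $\lambda_f\int f_1f_2\,\dd\bm r$ and its derivatives in $(\ln\beta,\ln\lambda_f)$ are $O(\tau^\delta\Lambda)$. All derivatives of $\ln\Lambda$ in these variables are bounded. Hence, for $\Lambda_\sigma/2\le\Lambda\le2\Lambda_\sigma$, the difference between \eqref{eq:ptexact} and \eqref{eq:ptclosed} is $O(\tau^\delta)$, together with its derivatives up to order two.

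The exact $\mathcal P_t$ decreases in $\beta$, and $\mathcal G$ has a nonzero derivative at $\Lambda_\sigma$. By the implicit function theorem, the exact value of $\ln\beta_t$ differs from that in \eqref{eq:F} by $O(\tau^\delta)$, and so do its first two derivatives in $\ln\ell$. These estimates are uniform in $\lambda_f$ and $\lambda_h$.

\emph{Part 1).} Take $a$ from Step 4 of Appendix \ref{app:main}, with $m=m_\infty$. For each $P_t$, choose $\lambda_h$ to produce this $a$ in \eqref{eq:m}. As $P_t\to\infty$, the exact $F/\tau$ converges pointwise to $F_0$. The three-point violation of quasi-concavity therefore persists for all large $P_t$.

\emph{Part 2).} Define $y$, $\gamma$, $g$, $R$, $S$ and $Q$ as before, using the exact $\beta_t$. Below, $o(1)$ refers to $\tau\to0$ and is uniform in $\lambda_f$ and $\lambda_h$. We have
\[
y\le\nu+o(1),\qquad y'=y(1-\delta y)+o(1),\qquad m_\infty\,(y+o(1))=\nu H\gamma^\delta(1+o(1)).
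\]
At a zero of $R$ with $R'\le0$ we would have $y\ge\eta$, and hence $m_\infty\le\bar m+o(1)$, because $1/\eta$ is bounded. This is impossible for small $\tau$. As in Step 2 of Appendix \ref{app:main}, $\{F>0\}$ is then a half-line, and $F$ vanishes at both of its ends.

It remains to show that, for small $\tau$, every stationary point with $F>0$ has $F''<0$. Suppose not, and take a sequence of counterexamples with $\tau\to0$. Equations \eqref{eq:stat} and \eqref{eq:y} still hold, and \eqref{eq:Q} becomes $F''=\ell s_e(\kappa-Q+g\,o(1))$. Thus
\[
Q/g\le\kappa/g+o(1).
\]
Since $R\le y$, Lemma \ref{lem:H} lets us pass to a subsequence along which $H$, $\eta$, $\kappa$, $q$ and $R$ converge, with $\lim\eta>0$.

Suppose that $q\to1$. Then $g\to\infty$ and $x\to1$, so $\limsup Q/g\le0$. On the other hand, $Q_0(g)/g\ge(1-\delta)q$ and $\zeta\ge-o(1)$. The inequality \eqref{eq:E}, whose proof does not use $y\le\nu$, now gives $\liminf Q/g\ge1-\delta$. This is a contradiction.

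Otherwise, the limiting values satisfy $q<1$, $0<y\le\nu$, $Q\le\kappa$ and $m_\infty=\nu HS$. Lemma \ref{lem:comp} and \eqref{eq:dS0} give
\[
m_\infty\le\nu H\max\{S_0(1),S_0(\gamma_w)\}
\]
at these values. The right side is continuous in $(H,\eta,\kappa)$, so it is at most $\bar m$. This contradicts $m_\infty>\bar m$.

\subsection{Proof of Proposition \ref{prop:weak}}\label{app:weak}

Take $K=1$, $P_t=P_f$, $D_f=1$, $\lambda_h=0$ and $M=\lceil r_1^{-\alpha}\rceil$, where $r_1<1/2$ is chosen below. Let $\alpha\to\infty$ with $\lambda_f$ fixed. The $\alpha$-th root of the desired gain tends to $1/r_1$ in probability. The $\alpha$-th root of the interference tends almost surely to $1/r_{\min}$, where $r_{\min}$ is the distance to the nearest node of another FD pair.

We have $\mathbb P\{r_{\min}>r\}=e^{-\lambda_fV(r)}$, where $V(r)$ is the area of the union of two discs of radius $r$ whose centers are one unit apart. Hence $\beta_t^{1/\alpha}\to r/r_1$, where $\lambda_fV(r)=\ln(1/\sigma)$. For $r>r_1$, it follows that
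\[
\frac{\lambda_f}{\alpha}\ln(1+\beta_t)\ \to\ f(r)\ln\frac1\sigma,\qquad f(r)=\frac{\ln(r/r_1)}{V(r)} .
\]
The formula for the area of a lens gives $2V-r\,\dd V/\dd r=2\sqrt{[r^2-1/4]^+}$. Therefore
\[
\frac{\dd\ln f}{\dd\ln r}=\frac1{\ln(r/r_1)}-2+\frac{2\sqrt{[r^2-1/4]^+}}{V(r)} .
\]
For $r_1=e^{-1/2}/2$, this vanishes at $r=1/2$. It is positive at some $r_2>1/2$, because the square root dominates near $1/2$. After decreasing $r_1$ slightly, it is negative at $1/2$ and still positive at $r_2$. So $f$ is not quasi-concave.

For a fixed large $\alpha$, the function $\lambda_f\ln(1+\beta_t)$ thus violates quasi-concavity strictly at three densities. Now let $\lambda_e\to0$. Then $\beta_e\to0$ at each of these densities, so the violation persists for $\mathcal T_s$. At the same time $m\to\infty$ and $d\to0$, while $m^*$ stays bounded by Step 1 of Appendix \ref{app:main}. By continuity, $\lambda_h$ may also be taken positive.

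\end{document}
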